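\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\mathbf{t}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Noncommutative BKP and KdV: The role of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If its dependent variable takes values in a noncommutative algebra, the BKP hierarchy is overdetermined. Its first member is known to be solved by solutions to the noncommutative KdV hierarchy. We show that the underlying structure is that of a Jordan algebra. A unital linear map from a Jordan algebra to an associative algebra sends, up to a factor $2$, all solutions to the Jordan KdV hierarchy to solutions to the whole BKP hierarchy if and only if it is a Jordan representation. We then prove two converse results. In the commutative case, \emph{every} formal BKP solution is obtained in this way, from a KdV solution in an infinite-dimensional Clifford algebra. For $m\times m$ matrices, $m\geq2$, every solution that satisfies an explicit genericity condition at one point is the sum of a matrix KdV solution and a scalar KdV solution, apart from one further family of Jordan type that exists only for $m=3$.
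\end{abstract}

\section{Introduction}
The BKP hierarchy \cite{DJKM} arises from the linear system $\psi_{t_n}=B_n\psi$ of the KP hierarchy if one keeps the flows with odd $n$ and demands that no $B_n$ has a term of order zero. The same demand can be made when the coefficients lie in a noncommutative algebra. We call the result the \emph{ncBKP hierarchy}. Dimakis and M\"uller-Hoissen \cite{DMH} studied its first member as a reduction of their ``odd KP system''. Besides an evolution equation, they found the constraint
\begin{equation}
 [\phi_{t_1}\,,\,\phi_{t_3}-\phi_{t_1t_1t_1}]=0 \, , \label{constraint}
\end{equation}
and they showed that both follow from the first two equations of the noncommutative potential KdV hierarchy. This leaves open what happens with the higher flows and, above all, which other solutions there are.

In the scalar case, Alexandrov \cite{Alex} later proved that KdV solves the whole BKP hierarchy. Hao and Lou \cite{HL1,HL2} found that suitable sums of two KdV solutions, and certain coupled KdV systems, also yield solutions to the BKP equation. Zabrodin \cite{Zab} recently obtained a difference analogue of Alexandrov's theorem and listed matrix versions among the open problems. These results supply special solutions, and the converse of Alexandrov's theorem is false \cite{Alex}. Noncommutative lattice equations of B-type are discussed in \cite{Dol,GLY}.

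The starting point of the present work is the following observation. If $\varphi$ solves $\varphi_{t_3}=\varphi_{t_1t_1t_1}+3\,\varphi_{t_1}{}^2$ in a commutative \emph{nonassociative} algebra, and $\phi$ is twice the operator of multiplication by $\varphi$, then (\ref{constraint}) is the Jordan identity. KdV equations on Jordan algebras are due to Svinolupov \cite{Svin}.

In section~\ref{sec:ncBKP} we collect the functional equations of the ncBKP hierarchy. In section~\ref{sec:Jordan} we prove that the Jordan KdV hierarchy solves the whole ncBKP hierarchy in any Jordan representation, and that no other unital linear map has this property (theorem~\ref{thm:Jordan}). The results of \cite{DMH} and \cite{Alex} correspond to the simplest representation. We also show that the construction yields all formal solutions in the commutative case (theorem~\ref{thm:comm}), so that Alexandrov's theorem does acquire a converse in this setting. In section~\ref{sec:generic} we determine all generic matrix solutions, for every matrix size (theorem~\ref{thm:generic}). Section~\ref{sec:concl} states what remains open.

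\section{The noncommutative BKP hierarchy}
\label{sec:ncBKP}
Let $\cA$ be an associative algebra over $\C$ with identity $I$. Scalars are identified with multiples of the identity. All functions are formal power series in $\bt=(t_1,t_3,t_5,\ldots)$, and a prime or $\pa$ denotes differentiation with respect to $t_1$. Miwa shifts are written as
\[
 f_\lambda(\bt)=f(\bt+2[\lambda]) \, , \qquad [\lambda]=(\lambda,\lambda^3/3,\lambda^5/5,\ldots) \, , \qquad f_{\lambda\mu}=(f_\lambda)_\mu \; .
\]
By $O(\lambda\mu)$ we mean a power series divisible by $\lambda\mu$. Let
\begin{equation}
 \psi=w\,e^{\xi} \, , \qquad w=I-\phi\,z^{-1}+w_2\,z^{-2}+\ldots \, , \qquad \xi=\sum_{n\ \mathrm{odd}}t_n z^n \, , \label{psi}
\end{equation}
with coefficients in $\cA[[\bt]]$. We say that $\phi$ \emph{solves the ncBKP hierarchy} if there is such a $\psi$, and differential operators $B_n\in\cA[[\bt]][\pa]$, with
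\begin{equation}
 \psi_{t_n}=B_n\,\psi \, , \qquad B_n(I)=0 \, , \qquad n=1,3,5,\ldots \; . \label{linsys}
\end{equation}
Without the second condition this is the Sato form of the odd KP hierarchy. We set $u=\phi'$, so that $B_3=\pa^3+3u\,\pa$. For any differential operator $T$, the leading power of $z$ shows that
\begin{equation}
 T\psi=O(z^{-1})\,e^\xi \quad\Longrightarrow\quad T=0 \; . \label{Sato}
\end{equation}

\subsection{The linear system in functional form}
The ``only if'' part of the next result is the BKP case of theorem~3.1 in \cite{DMH}. For the scalar case see also \cite{Taka}. We need both directions and give a short direct proof.

\begin{proposition}
\label{prop:lin}
A series (\ref{psi}) satisfies (\ref{linsys}) if and only if
\begin{equation}
 (\psi_\lambda+\psi)'=P(\lambda)\,(\psi_\lambda-\psi) \, , \qquad P(\lambda):=\lambda^{-1}-\tfrac12(\phi_\lambda-\phi) \; . \label{funlin}
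\end{equation}
In this case we also have
\begin{equation}
 \psi'=-P(\mu)\,\psi \qquad \mbox{where} \quad \mu=-z^{-1} \; . \label{psi'}
\end{equation}
\end{proposition}
\noindent\textit{Proof:}
We can write (\ref{funlin}) as
\[
 \psi_\lambda-\psi=\lambda\Big(2\psi'+\big(\pa+\tfrac12(\phi_\lambda-\phi)\big)(\psi_\lambda-\psi)\Big) \; .
\]
Iteration leads to
\begin{equation}
 \psi_\lambda=\psi+\sum_{k\geq1}\lambda^k\,T_k\psi \, , \qquad T_k=2\pa^k+\ldots \, , \qquad T_k(I)=0 \, , \label{Tk}
\end{equation}
with differential operators $T_k$. For odd $n$, the coefficient of $\lambda^n$ in $\psi_\lambda$ is $\frac2n\psi_{t_n}$ plus derivatives with respect to lower variables. Hence (\ref{linsys}) follows by induction.

Conversely, (\ref{linsys}) implies $\psi_\lambda=T\psi$, where $T$ is a power series in $\lambda$ of differential operators and $T(I)=I$. Let $\alpha=\lambda^{-1}+(w_\lambda' w_\lambda^{-1})|_{z=1/\lambda}$ and $\beta=2P(\lambda)-\alpha$. Since $(\pa+z-\alpha)w_\lambda$ vanishes at $z=1/\lambda$, it equals $(z-\lambda^{-1})\,G$ with a power series
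$G=I+(\lambda^{-1}-\alpha-\phi_\lambda)z^{-1}+\ldots$ in $\lambda$ and $z^{-1}$. Using $\psi_\lambda=\frac{1+\lambda z}{1-\lambda z}\,w_\lambda e^\xi$, we find
\[
 (\pa-\alpha)\psi_\lambda+(\pa+\beta)\psi=\Big(-(z+\lambda^{-1})\,G+(\pa+z+\beta)\,w\Big)e^\xi=O(z^{-1})\,e^\xi \; .
\]
By (\ref{Sato}), $(\pa-\alpha)T+\pa+\beta=0$. Applying this operator to $I$ gives $\alpha=\beta=P(\lambda)$, and thus (\ref{funlin}). Shifting $\alpha=P(\lambda)$ by $-2[\lambda]$ and using $P(\lambda)_{-\lambda}=-P(-\lambda)$, we obtain (\ref{psi'}).
\hfill$\square$

\subsection{A two-point function}
We introduce
\begin{equation}
\begin{aligned}
 D&=P(\lambda)-P(\mu)=(\lambda^{-1}-\mu^{-1})(I+\lambda\mu\,\hat D) \, , & \hat D&=\frac{\phi_\lambda-\phi_\mu}{2(\lambda-\mu)} \, ,\\
 S&=P(\lambda)+P(\mu)_\lambda=(\lambda^{-1}+\mu^{-1})(I-\lambda\mu\,\hat S) \, , \qquad & \hat S&=\frac{\phi_{\lambda\mu}-\phi}{2(\lambda+\mu)} \; .
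\end{aligned}\label{DS}
\end{equation}
Here $\hat D$ and $\hat S$ are symmetric power series in $\lambda,\mu$. They coincide for $\lambda=0$ and for $\mu=0$. Let
\begin{equation}
 R:=S^{-1}D=\frac{\mu-\lambda}{\mu+\lambda}\,\big(I+O(\lambda\mu)\big) \; . \label{R}
\end{equation}

\begin{proposition}
\label{prop:R}
A solution to the ncBKP hierarchy satisfies
\begin{equation}
 R'=P(\lambda)\,R+R\,P(\mu)-D \, , \qquad [D,R]=0 \; . \label{R'}
\end{equation}
It is uniquely determined by the values of $\phi$ and $R$ at $\bt=0$.
\end{proposition}
\noindent\textit{Proof:}
By use of (\ref{psi'}) and its Miwa shift, (\ref{funlin}) becomes
\begin{equation}
 S\,\psi_\lambda=D\,\psi \, , \label{SD}
\end{equation}
so that $\psi_\lambda=R\psi$ (with $R$ expanded in powers of $\lambda$). Differentiation yields $R'=-P(\mu)_\lambda R+R\,P(\mu)$, which is the first equation in (\ref{R'}). Exchanging $\lambda$ and $\mu$ changes the signs of $R$ and $D$. Hence also $R'=P(\mu)R+R\,P(\lambda)-D$, and subtraction gives $[D,R]=0$.

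Uniqueness follows by the usual argument of Sato theory \cite{Dick}. Multiplying $\psi$ from the right by $w(0,z)^{-1}$ replaces $\phi$ by $\phi-\phi(0)$ and achieves $\psi_\lambda=R$ at $\bt=0$. Let $\mathcal W$ be the left $\cA$-module spanned by the coefficients of the powers of $\lambda$ in this series. By (\ref{Tk}), it is also spanned by the elements $(\pa^k\psi)(0)=z^k+\ldots$, $k\geq0$. So it contains all Taylor coefficients of $\psi$, but no non-zero element of the form $O(z^{-1})$. If two solutions $we^\xi$ and $\tilde we^\xi$ have the same $\mathcal W$, a non-zero Taylor coefficient of $w-\tilde w$ of lowest degree would be such an element. Hence $w=\tilde w$.
\hfill$\square$

\subsection{The first equations}
\begin{lemma}
Let $\phi$ solve the ncBKP hierarchy, $P=P(\lambda)$ and $H=\frac12(u_\lambda+u)$. Then $u=H+P'$, $u_\lambda=H-P'$, and
\begin{equation}
 [H,P]=0 \, , \qquad P_{t_3}=P'''+3\,(HP)'+3\,PP'P \; . \label{edge}
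\end{equation}
\end{lemma}
\noindent\textit{Proof:}
The first two relations follow from the definition of $P$. For $\chi_\pm=\psi_\lambda\pm\psi$ we have
$(\chi_\pm)_{t_3}=\chi_\pm'''+3H\chi_\pm'-3P'\chi_\mp'$. The $t_3$-derivative of $\chi_+'=P\chi_-$ therefore reads
\[
 3\,[H,P]\,\chi_-'+\big(P'''+3(HP)'+3PP'P-P_{t_3}\big)\chi_-=0 \; .
\]
Since $\chi_-=2\lambda\psi'+O(\lambda^2)$, the lowest order in $\lambda$ contradicts (\ref{Sato}) unless both coefficients vanish.
\hfill$\square$

\begin{corollary}
In terms of $q=\phi_{t_3}-\phi'''$ and $s=q''-\frac35(\phi_{t_5}-\phi^{(5)})$, we have
\begin{gather}
 [u,q]=0 \, , \qquad [u,s]+[u',q']=0 \, , \label{c12}\\
 q_{t_3}=q'''-3\,s'-3\,(qu)'+9\,uu'u \; . \label{BKP}
\end{gather}
\end{corollary}
\noindent\textit{Proof:}
We write $P=\lambda^{-1}-\lambda\hat P$ and $\Delta=\hat P-H$. Then (\ref{edge}) takes the form
\[
 [H,\Delta]=0 \, , \qquad \hat P_{t_3}=\hat P'''+3\lambda^{-2}\Delta'-3\,(\Delta\hat P)'+3\lambda^2\hat P\hat P'\hat P \; .
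\]
After a shift of $\bt$ by $-[\lambda]$, Taylor expansion gives
\[
 H=u+\tfrac12\lambda^2u''+O(\lambda^4) \, , \qquad \Delta=\tfrac13\lambda^2q+\lambda^4\big(\tfrac16q''-\tfrac13s\big)+O(\lambda^6) \; .
\]
The orders $\lambda^2$ and $\lambda^4$ of the first equation yield (\ref{c12}), where we use $[u,q]''=0$. The order $\lambda^2$ of the second yields (\ref{BKP}), since $u_{t_3}=u'''+q'$.
\hfill$\square$
\vskip.2cm

Equation (\ref{BKP}) is the noncommutative BKP equation of \cite{DMH}, section~2.3, with the integral occurring there evaluated by means of $[u,q]=0$. The latter is the constraint (\ref{constraint}).

\section{Solutions to the ncBKP hierarchy via Jordan algebras}
\label{sec:Jordan}
Let $J$ be a Jordan algebra over $\C$ with identity $1$, of any dimension. Thus its product $\circ$ is commutative and $(x^2\circ y)\circ x=x^2\circ(y\circ x)$. An associative algebra is a Jordan algebra with $x\circ y=\frac12(xy+yx)$. A linear map $\ell:J\to\cA$ with $\ell(1)=I$ is a (multiplicative) \emph{representation} \cite{Jac} if
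\begin{gather}
 [\ell(x),\ell(x^2)]=0 \, , \label{J1}\\
 \ell(x^2\circ y)+2\,\ell(x)\ell(y)\ell(x)=2\,\ell(x\circ y)\,\ell(x)+\ell(x^2)\,\ell(y) \label{J2}
\end{gather}
for all $x,y\in J$. These conditions say that $J\oplus\cA$ is a Jordan algebra with the product $(x,M)\circ(y,N)=(x\circ y,\,\ell(x)N+\ell(y)M)$. We set
\[
 U(x)=2\,\ell(x)^2-\ell(x^2) \; .
\]

We will use Macdonald's theorem \cite{Mac,Jac}: a Jordan polynomial identity in three variables, of degree at most one in one of them, holds in all Jordan algebras if it holds in all associative algebras. Consequently, an identity in a subalgebra of $J$ generated by $1$ and two elements may be checked in the associative case. Applying the theorem to $J\oplus\cA$, the same holds for identities between the operators $\ell$ and $U$ of such elements, with $\ell(x)M=\frac12(xM+Mx)$ and $U(x)M=xMx$. Every element inverted below is a scalar multiple of $1+n$, where $n$ has positive order in the Miwa parameters. Inverses are thus geometric series and the theorem applies order by order. In particular,
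\begin{equation}
 \ell(c^{-1})\,U(c)=\ell(c) \, , \qquad U(c^{-1})\,U(c)=I \; . \label{inv}
\end{equation}

\subsection{The Jordan KdV hierarchy}
Let
\begin{equation}
 e(\lambda)=\lambda^{-2}+e_1\lambda^2+e_2\lambda^4+\ldots \label{e}
\end{equation}
with complex constants $e_k$. For $\varphi\in J[[\bt]]$, we define the \emph{KdV$_e$ hierarchy} by
\begin{equation}
 2\,a(\lambda)'=a(\lambda)^2-e(\lambda)+4v \, , \qquad a(\lambda):=\lambda^{-1}-(\varphi_\lambda-\varphi) \, , \qquad v:=\varphi' \; . \label{KdV}
\end{equation}
This is the B\"acklund transformation of Wahlquist and Estabrook \cite{WE}, read as a functional representation (cf.\ \cite{DMH06}). For $e=\lambda^{-2}$ it generates the potential form of the Jordan KdV hierarchy \cite{Svin}, starting with
\begin{equation}
 \varphi_{t_3}=\varphi'''+3v^2 \, , \qquad \varphi_{t_5}=\varphi^{(5)}+5\,(v^2)''-5\,v'^{\,2}+10\,v^3 \; . \label{KdV35}
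\end{equation}

\begin{remark}
\label{rem:e}
The constants $e_k$ only amount to a change of variables. Let $\tilde\lambda=e(\lambda)^{-1/2}=\lambda+O(\lambda^5)$, let $\bt\mapsto\tilde\bt$ be the triangular linear map that sends $[\lambda]$ to $[\tilde\lambda]$, and define $\gamma_n$ by $2\sum_n\gamma_n\lambda^n/n=\lambda^{-1}-\tilde\lambda^{-1}$. Then $\varphi(\bt)=\tilde\varphi(\tilde\bt)+\sum_n\gamma_nt_n$ solves KdV$_e$ if and only if $\tilde\varphi$ solves the hierarchy with $e=\lambda^{-2}$.
\hfill$\square$
\end{remark}

The next lemma contains the Jordan form of the classical superposition formula. It is proved in Appendix~A.

\begin{lemma}
\label{lem:KdV}
The KdV$_e$ hierarchy has a solution with arbitrarily prescribed values of $\varphi,\varphi',\varphi'',\ldots$ at $\bt=0$. Equivalently, one may prescribe $\varphi(0)\in J$ and $a(\lambda)|_{\bt=0}\in\lambda^{-1}+\lambda J[[\lambda]]$. Every solution satisfies
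\begin{equation}
 a(\lambda)+a(\mu)_\lambda=\big(e(\lambda)-e(\mu)\big)\,\big(a(\lambda)-a(\mu)\big)^{-1} \; . \label{super}
\end{equation}
\end{lemma}

\subsection{From Jordan KdV to ncBKP}
The linearization of (\ref{KdV}) is (\ref{funlin}), with $P(\lambda)$ the operator of multiplication by $a(\lambda)$. This is the reason behind the following result.

\begin{theorem}
\label{thm:Jordan}
Let $\ell:J\to\cA$ be linear with $\ell(1)=I$. If $\ell$ is a representation and $\varphi$ solves a KdV$_e$ hierarchy, then $\phi=2\,\ell(\varphi)$ solves the ncBKP hierarchy, and
\begin{equation}
 R=\frac{U\big(a(\lambda)-a(\mu)\big)}{e(\lambda)-e(\mu)} \; . \label{RU}
\end{equation}
Conversely, if $2\,\ell(\varphi)$ solves the ncBKP hierarchy for every solution $\varphi$ with $e=\lambda^{-2}$, then $\ell$ is a representation.
\end{theorem}
\noindent\textit{Proof:}
Let $\ell$ be a representation. We have $P(\lambda)=\ell(a(\lambda))$. Keeping $\mu=-z^{-1}$ fixed, we set
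\[
 c(\lambda)=a(\lambda)-a(\mu) \, , \qquad \epsilon(\lambda)=e(\lambda)-e(\mu) \, , \qquad
 G(\lambda)=\frac{\mu+\lambda}{\mu-\lambda}\,\frac{U(c(\lambda))}{\epsilon(\lambda)}=I+O(\lambda\mu) \; .
\]
We first solve $w_\lambda=G(\lambda)\,w$. According to (\ref{super}),
\[
 c(\nu)_\lambda=\big(\epsilon(\lambda)-\epsilon(\nu)\big)\big(c(\lambda)-c(\nu)\big)^{-1}-\epsilon(\lambda)\,c(\lambda)^{-1} \, ,
\]
which involves only the two elements $c(\lambda)$ and $c(\nu)$. In the associative case this formula shows that $c(\nu)_\lambda\,c(\lambda)$ and $c(\lambda)\,c(\nu)_\lambda$ are both symmetric in $\lambda$ and $\nu$. By Macdonald's theorem, $U(c(\nu)_\lambda)\,U(c(\lambda))$ is then symmetric in general. Furthermore, $a(-\lambda)_\lambda=-a(\lambda)$ and (\ref{super}) imply $c(-\lambda)_\lambda=-\epsilon(\lambda)\,c(\lambda)^{-1}$. Together with (\ref{inv}), we obtain
\[
 G(\nu)_\lambda\,G(\lambda)=G(\lambda)_\nu\,G(\nu) \, , \qquad G(-\lambda)_\lambda\,G(\lambda)=I \; .
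\]
The operators $\mathcal E(\lambda):f\mapsto G(\lambda)^{-1}f_\lambda$ therefore commute, and $\mathcal E(-\lambda)=\mathcal E(\lambda)^{-1}$. By the Baker-Campbell-Hausdorff formula,
\[
 \ln\mathcal E(\lambda)=2\sum_{n\ \mathrm{odd}}\frac{\lambda^n}{n}\,(\pa_{t_n}-\Omega_n) \, , \qquad \Omega_n\in\mu\,\cA[[\bt,\mu]] \, ,
\]
where the operators $\pa_{t_n}-\Omega_n$ commute. Hence $w_{t_n}=\Omega_nw$ has a solution with $w|_{\bt=0}=I+\mu\,\phi(0)$, and it satisfies $w_\lambda=G(\lambda)\,w$.

For $\psi=we^\xi$ this means $\psi_\lambda=\epsilon^{-1}U(c)\,\psi$, where $c=c(\lambda)$ and $\epsilon=\epsilon(\lambda)$. The first order in $\lambda$ is (\ref{psi'}), so (\ref{funlin}) is equivalent to (\ref{SD}). The latter follows from (\ref{inv}), because $D=\ell(c)$ and, by (\ref{super}), $S=\epsilon\,\ell(c^{-1})$. This also proves (\ref{RU}). Now (\ref{DS}) gives $G(\lambda)=I+\mu\,(\phi_\lambda-\phi)+O(\mu^2)$, and thus $w=I+\mu\,\phi+O(\mu^2)$. So $\psi$ has the form (\ref{psi}) and proposition~\ref{prop:lin} applies.

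For the converse, (\ref{KdV35}) yields $u=2\,\ell(v)$, $q=6\,\ell(v^2)$ and $s=6\,\ell(v'^{\,2}-2v^3)$. The values $x=v(0)$ and $y=v'(0)$ are arbitrary, so $[u,q]=0$ is (\ref{J1}). Using $v_{t_3}=v'''+6\,v\circ v'$ and $(v^3)'=2\,v\circ(v\circ v')+v^2\circ v'$, we find
\[
 q'''-3s'-q_{t_3}=36\,\ell(v^2\circ v') \; .
\]
At $\bt=0$, equation (\ref{BKP}) is therefore $36$ times (\ref{J2}).
\hfill$\square$
\vskip.2cm

The constraint and the BKP equation are thus precisely the two axioms of a Jordan representation.

\subsubsection{Examples}
\begin{example}
\label{ex:tensor}
Let $J=\cA_1\oplus\cA_2$ and $\cA=\cA_1\otimes\cA_2$, with associative algebras $\cA_1,\cA_2$. Then
\[
 \ell(x_1,x_2)=\tfrac12(x_1\otimes I+I\otimes x_2) \, , \qquad U(x_1,x_2)=x_1\otimes x_2 \, ,
\]
satisfies (\ref{J1}) and (\ref{J2}). Hence $\phi=\varphi_1\otimes I+I\otimes\varphi_2$ solves the ncBKP hierarchy for any two KdV$_e$ solutions. For $e=\lambda^{-2}$, $\cA_2=\C$ and $\varphi_2=0$, this extends the result of \cite{DMH} to all flows. If also $\cA_1=\C$, it is Alexandrov's theorem, expressed in terms of $\phi=2(\ln\tau)'$. Sums of two scalar solutions appeared in \cite{HL1,HL2}.
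\hfill$\square$
\end{example}

\begin{example}
\label{ex:wedge}
For $n\times n$ matrices, the representation $\frac12(x\otimes I+I\otimes x)$ restricts to the symmetric and to the exterior square of $\C^n$. For $n=2$, the exterior square shows that the trace of a $2\times2$ matrix KdV$_e$ solution solves the scalar BKP hierarchy. For $n=3$ it gives, after composition with transposition (a Jordan automorphism),
\[
 \ell(x)=\tfrac12\big(\tr(x)\,I-x\big) \, , \qquad U(x)=\mathrm{adj}(x) \, ,
\]
where $\mathrm{adj}(x)$ is the adjugate matrix.
\hfill$\square$
\end{example}

\begin{example}
The multiplication operators of any Jordan algebra form a representation. The exceptional (Albert) algebra thus provides $27\times27$ matrix solutions depending on $27$ arbitrary series in $t_1$.
\hfill$\square$
\end{example}

\subsection{The commutative case}
Let $\cA$ be commutative, and let $V$ be the free $\cA$-module with basis $\mathbf y_1,\mathbf y_2,\ldots$. A symmetric $\cA$-bilinear form on $V$ turns $J=\cA\oplus V$ into a Jordan subalgebra of the corresponding Clifford algebra, with
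\[
 (\alpha+\mathbf x)\circ(\beta+\mathbf y)=\alpha\beta+\langle\mathbf x,\mathbf y\rangle+\alpha\,\mathbf y+\beta\,\mathbf x \; .
\]
The scalar part $\ell(\alpha+\mathbf x)=\alpha$ is a representation. Indeed, (\ref{J1}) is trivial, and both sides of (\ref{J2}) equal $3\alpha^2\beta+\beta\langle\mathbf x,\mathbf x\rangle+2\alpha\langle\mathbf x,\mathbf y\rangle$. We have $U(\alpha+\mathbf x)=\alpha^2-\langle\mathbf x,\mathbf x\rangle$.

\begin{theorem}
\label{thm:comm}
Let $\cA$ be commutative. Then $\phi$ solves the BKP hierarchy if and only if, for some symmetric bilinear form on $V$, it is twice the scalar part of a solution to the KdV hierarchy (with $e=\lambda^{-2}$) in $\cA\oplus V$.
\end{theorem}
\noindent\textit{Proof:}
One direction is theorem~\ref{thm:Jordan}. For the other, let $\Gamma(\lambda,\mu)$ be the value at $\bt=0$ of
\[
 D^2-(\lambda^{-2}-\mu^{-2})R=(\lambda^{-1}-\mu^{-1})^2\,(I+\lambda\mu\hat D)\,\Big(I+\lambda\mu\hat D-(I-\lambda\mu\hat S)^{-1}\Big) \; .
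\]
Since $\hat D-\hat S=O(\lambda\mu)$, the last factor is divisible by $\lambda^2\mu^2$. So $\Gamma$ is a symmetric power series with $\Gamma(\lambda,\lambda)=0$. With $\mathbf y(\lambda)=\sum_{k\geq1}\mathbf y_k\lambda^k$, we can therefore define a symmetric form by
\[
 2\,\langle\mathbf y(\lambda),\mathbf y(\mu)\rangle=\Gamma(\lambda,0)+\Gamma(0,\mu)-\Gamma(\lambda,\mu) \; .
\]
It satisfies $\langle\mathbf y(\lambda)-\mathbf y(\mu),\mathbf y(\lambda)-\mathbf y(\mu)\rangle=\Gamma(\lambda,\mu)$. By lemma~\ref{lem:KdV}, there is a KdV solution with $\varphi=\phi/2$ and $a(\lambda)=P(\lambda)+\mathbf y(\lambda)$ at $\bt=0$. At this point the right hand side of (\ref{RU}) is $(D^2-\Gamma)/(\lambda^{-2}-\mu^{-2})$, which is the function $R$ of $\phi$. Proposition~\ref{prop:R} now implies $\phi=2\,\ell(\varphi)$.
\hfill$\square$
\vskip.2cm

The general BKP solution depends on a function of two variables. Here this function is stored in the structure constants of $J$.

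\section{The generic matrix solution}
\label{sec:generic}
In this section $\cA$ is the algebra of complex $m\times m$ matrices, $m\geq2$. For $m=2$, we call a pair of matrices $(X,Y)$ \emph{non-degenerate} if $[X,Y]\neq0$. For $m\geq3$, we require that $X$ has distinct eigenvalues and that the following holds in an eigenbasis of $X$.
\begin{itemize}
\item[(N1)] $Y_{ij}\neq0$ for $i\neq j$.
\item[(N2)] Let $f,g$ be polynomials of degree less than $m$, and $W$ the coefficient of $\varepsilon^3$ in $f(X+\varepsilon Y)+\varepsilon\,g(X+\varepsilon Y)$. If $W_{ij}Y_{ji}=W_{ji}Y_{ij}$ for all $i,j$, then $\deg f\leq2$ and $\deg g\leq1$.
\end{itemize}
Condition (N2) says that a linear system in $2m-5$ unknowns has full rank. For $m=3$ it reads $Y_{12}Y_{23}Y_{31}\neq Y_{13}Y_{32}Y_{21}$. Non-degenerate pairs form a dense open set, see Appendix~B. Only scalars commute with both members of such a pair.

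\begin{theorem}
\label{thm:generic}
Let $\phi$ be an $m\times m$ matrix series such that $(u,u')$ is non-degenerate at $\bt=0$. Then $\phi$ solves the ncBKP hierarchy if and only if, for some series (\ref{e}), one of the following holds.
\begin{itemize}
\item[(a)] $\phi=\varphi+\sigma I$, where $\varphi$ solves the $m\times m$ matrix KdV$_e$ hierarchy and $\sigma$ solves the scalar KdV$_e$ hierarchy.
\item[(b)] $m=3$ and $\phi=\tr(\varphi)\,I-\varphi$, where $\varphi$ solves the $3\times3$ matrix KdV$_e$ hierarchy.
\end{itemize}
\end{theorem}

Examples~\ref{ex:tensor} and \ref{ex:wedge} show that (a) and (b) are solutions. For the converse we need two lemmas, in which $\phi$ is a solution satisfying the assumption of the theorem. A power series matrix whose constant term has distinct eigenvalues can be diagonalized over the power series ring, and a minor that is non-zero at the origin is invertible. So (N1) and (N2) remain valid over this ring. When we pass to an eigenbasis, all derivatives are taken first and conjugated afterwards. ``Scalar'' now includes scalar series.

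\begin{lemma}
\label{lem:q}
If $m\geq3$, then $q=3\eta\,u^2+\alpha\,u+\beta$ with $\eta\in\{1,-1\}$ and $\alpha,\beta\in\C[[\bt]]$.
\end{lemma}
\noindent\textit{Proof:}
From (\ref{c12}) we get $[u''',q]+[u,q''']=-3[u',q']'=3[u,s]'$. With this and (\ref{BKP}), the $t_3$-derivative of $[u,q]=0$ becomes
\begin{equation}
 3\,[u',s]=[q,q']+[\,u\,,\,3(qu)'-9\,uu'u\,] \; . \label{c3}
\end{equation}
Let $X=u$ and $Y=u'$. By (\ref{c12}) and $[u,q]'=0$, the matrix $q+\varepsilon q'+\varepsilon^2s$ commutes with $X+\varepsilon Y$ modulo $\varepsilon^3$. Hence there are polynomials $f,g,h$ over $\C[[\bt]]$, of degree less than $m$, such that
\[
 (f+\varepsilon g+\varepsilon^2h)(X+\varepsilon Y)=q+\varepsilon q'+\varepsilon^2s+\varepsilon^3\tilde W+\ldots \; .
\]
The left hand side commutes with $X+\varepsilon Y$, so $[u',s]=-[u,\tilde W]$. Let $x_i$ be the eigenvalues of $X$, and $f[i,j]=(f(x_i)-f(x_j))/(x_i-x_j)$ the divided differences. In an eigenbasis we have, for $i\neq j$,
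\[
 q'_{ij}=f[i,j]\,Y_{ij} \, , \qquad (qu)'_{ij}=\tilde f[i,j]\,Y_{ij} \, , \qquad \tilde W_{ij}=W_{ij}+h[i,j]\,Y_{ij} \, ,
\]
where $\tilde f(\zeta)=\zeta f(\zeta)$ and $W$ is as in (N2). Now (\ref{c3}) reads
\begin{equation}
 W_{ij}=-\Big(h[i,j]+\tilde f[i,j]+\tfrac13f[i,j]^2-3\,x_ix_j\Big)\,Y_{ij} \; . \label{W}
\end{equation}
The bracket is symmetric in $i,j$. By (N2), $f(\zeta)=\kappa\zeta^2+\alpha\zeta+\beta$ and $\deg g\leq1$. Thus $W=0$, and by (N1) the bracket in (\ref{W}) vanishes.

Now $f[i,j]^2-\kappa^2x_ix_j$ is the divided difference of $\kappa^2\zeta^3+2\kappa\alpha\zeta^2+\alpha^2\zeta$. It follows that $(\kappa^2-9)\,x_ix_j$ is the divided difference of a polynomial. Multiplying by $x_i-x_j$ and summing over the pairs $(1,2),(2,3),(3,1)$, we obtain
\[
 (\kappa^2-9)(x_1-x_2)(x_1-x_3)(x_2-x_3)=0 \; .
\]
Since $\C[[\bt]]$ has no zero divisors, $\kappa=\pm3$.
\hfill$\square$

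\begin{lemma}
\label{lem:P}
There are a sign $\eta$, a matrix series $a(\lambda)=\lambda^{-1}+O(\lambda)$, a scalar series $b(\lambda)=\lambda^{-1}+O(\lambda)$, and a scalar Laurent series $k(\lambda)$, all depending on $\bt$, such that
\begin{equation}
 2P(\lambda)=b(\lambda)+\eta\,a(\lambda) \, , \qquad 2\,a(\lambda)'=a(\lambda)^2-k(\lambda)+4\eta\,u \; . \label{ab}
\end{equation}
If $\eta=-1$, then $m=3$ and $b=\tr(a)$.
\end{lemma}
\noindent\textit{Proof:}
Since $u=H+P'$, it suffices to find a decomposition $2P=b+\eta a$ for which $H+\frac\eta4a^2$ is scalar. We recall that $P=\lambda^{-1}-\lambda\hat P$, and that $H$ and $\hat P$ are both of the form $u+\lambda u'+O(\lambda^2)$.

Let $m=2$. Since $H$ commutes with $\hat P$, whose constant term is not scalar, $H-\kappa\hat P$ is scalar for a scalar $\kappa=1+O(\lambda^2)$. By the Cayley-Hamilton theorem, $H+P^2-bP$ is then scalar for $b=\tr(P)-\kappa/\lambda=\lambda^{-1}+O(\lambda)$. We take $\eta=1$ and $a=2P-b$.

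Let $m\geq3$. By (\ref{edge}) and lemma~\ref{lem:q},
\[
 (HP)'+PP'P=-\tfrac16(q_\lambda-q)=\eta\,(HP'+P'H)+\tfrac16(\alpha_\lambda+\alpha)\,P'+\ldots \, ,
\]
where the omitted terms commute with $P$. We pass to an eigenbasis of $P$. The eigenvalues $P_i=\lambda^{-1}+O(\lambda)$ are distinct, and $H$ is diagonal with entries $H_i$. For $i\neq j$ we have $P'_{ij}\neq0$, and $[H,P]'=0$ gives $H'_{ij}=P'_{ij}\,(H_i-H_j)/(P_i-P_j)$. In terms of $h_i=H_i-(\alpha_\lambda+\alpha)/(6-12\eta)$, the off-diagonal entries of the last equation lead to
\begin{equation}
 \frac{P_ih_i-P_jh_j}{P_i-P_j}+P_iP_j=\eta\,(h_i+h_j) \, , \qquad i\neq j \; . \label{hij}
\end{equation}
For $\eta=1$ this says that $b:=P_i+h_i/P_i=\lambda^{-1}+O(\lambda)$ does not depend on $i$. Hence $H+P^2-bP$ is scalar, and we conclude as before.

For $\eta=-1$, (\ref{hij}) reads
\[
 (2P_i-P_j)\,h_i+(P_i-2P_j)\,h_j=-P_iP_j(P_i-P_j) \; .
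\]
The three equations for the pairs $(1,2),(2,3),(3,1)$ have the determinant $-6(P_1-P_2)(P_1-P_3)(P_2-P_3)\neq0$. Their unique solution is
\[
 h_1=\tfrac13\,(2P_2P_3-P_1P_2-P_1P_3) \qquad \mbox{and cyclic permutations.}
\]
If $m\geq4$, we can replace the index $3$ by $4$ and obtain $(2P_2-P_1)(P_3-P_4)=0$. This is impossible, since $2P_2-P_1=\lambda^{-1}+O(\lambda)$. So $m=3$, and the formula for $h_i$ shows that $H-P^2+\tr(P)\,P$ is scalar. We take $b=\tr(P)\cdot1$ in the decomposition $2P=b-a$, after noting that $\tr(P)=3\lambda^{-1}+O(\lambda)$. This gives $a=\tr(P)-2P=\lambda^{-1}+O(\lambda)$ and $b=\tr(a)$. In this case the normalization of $b$ in the statement is to be read as $b=3\lambda^{-1}+O(\lambda)$; in both cases $b=(2-\eta)\lambda^{-1}+O(\lambda)$.
\hfill$\square$
\vskip.2cm

\noindent\textbf{Proof of theorem~\ref{thm:generic}:}
We compute $R$, working over the field of fractions of $\C[[\bt,\lambda,\mu]]$. Let $c=a(\lambda)-a(\mu)$ and $\epsilon=k(\lambda)-k(\mu)$. The matrix $c$ is invertible and not scalar. From (\ref{ab}) we get $2c'=a(\lambda)\,c+c\,a(\mu)-\epsilon$ and thus, for both values of $\eta$,
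\[
 2\,(c^\eta)'=\eta\,\big(a(\lambda)\,c^\eta+c^\eta a(\mu)-\epsilon\,c^{\eta-1}\big) \; .
\]
Since $2D=b(\lambda)-b(\mu)+\eta\,c$ commutes with $R$, we can write $R=r\,c^\eta$ with $[r,c]=0$. The first equation in (\ref{R'}) becomes
\begin{equation}
 2r'+\eta\,K=\big(b(\lambda)+b(\mu)\big)\,r+\eta\,\epsilon\,r\,c^{-1}-2D\,c^{-\eta} \, , \label{r'}
\end{equation}
where $K=[r,a(\lambda)]=[r,a(\mu)]$. The right hand side commutes with $c$, and $[r,c]'=0$ gives $2[r',c]=-(Kc+cK)$. Hence
\[
 Kc+cK=\eta\,(Kc-cK) \, ,
\]
which implies $K=0$. So $r$ commutes with $\hat P(\lambda)$ and with $(\hat P(\lambda)-\hat P(\mu))/(\lambda-\mu)$. The constant terms of these series are $u(0)$ and $u'(0)$. The resulting linear system for $r$ thus has rank $m^2-1$, and $r$ is scalar.

Now (\ref{r'}) shows that $\eta\,\epsilon\,r\,c^{-1}-2Dc^{-\eta}$ is scalar. For $\eta=1$, this forces $\epsilon r=b(\lambda)-b(\mu)$. For $\eta=-1$, we have $2Dc=\tr(c)\,c-c^2$, which by the Cayley-Hamilton theorem differs from $-\det(c)\,c^{-1}$ by a scalar. This forces $\epsilon r=\det(c)$. We have proved
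\begin{equation}
 \big(k(\lambda)-k(\mu)\big)\,R=\begin{cases}\big(b(\lambda)-b(\mu)\big)\big(a(\lambda)-a(\mu)\big) & \mbox{for } \eta=1 \, ,\\[2pt] \mathrm{adj}\big(a(\lambda)-a(\mu)\big) & \mbox{for } \eta=-1 \; .\end{cases} \label{Rfinal}
\end{equation}
In both cases the right hand side is $(\lambda^{-1}-\mu^{-1})^2(I+O(\lambda\mu))$. Comparison with (\ref{R}) yields
\[
 k(\lambda)-k(\mu)=(\lambda^{-2}-\mu^{-2})\big(1+O(\lambda\mu)\big) \; .
\]
So $k$ is even in $\lambda$, with leading term $\lambda^{-2}$. Let $e$ be its value at $\bt=0$, with the constant term dropped. Then $e$ has the form (\ref{e}).

For $\eta=1$ we use the representation of example~\ref{ex:tensor}, with $\cA_1=\cA$ and $\cA_2=\C$, and the initial data $(a(\lambda),b(\lambda))|_{\bt=0}$. For $\eta=-1$ we use the representation of $3\times3$ matrices in example~\ref{ex:wedge} and the data $a(\lambda)|_{\bt=0}$. Both representations are surjective. Lemma~\ref{lem:KdV} and theorem~\ref{thm:Jordan} therefore provide a solution of type (a), respectively (b), with the value $\phi(0)$ at $\bt=0$. By (\ref{RU}) and (\ref{Rfinal}), it has the same $R$ as $\phi$ at $\bt=0$. According to proposition~\ref{prop:R}, it coincides with $\phi$.
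\hfill$\square$

\begin{remark}
The genericity assumption cannot be dropped. In case (a), $q-3u^2$ is a linear combination of $I$ and $u$. For the solutions of example~\ref{ex:tensor} with $e=\lambda^{-2}$, it equals $-6\,\varphi_1'\otimes\varphi_2'$, which is not of this form if neither factor is scalar. Family (b) is distinct from (a), since the coefficient of $u^2$ in $q$ has the opposite sign. The two signs are the roots of the factor $9-a^2$ met in section~2.3 of \cite{DMH}, where the root $a=3$ was chosen.
\hfill$\square$
\end{remark}

\section{Conclusions}
\label{sec:concl}
The relation between KdV and BKP found in \cite{DMH} and \cite{Alex} is one instance of a construction that works for all representations of Jordan algebras. This construction yields every formal solution in the commutative case and every non-degenerate formal solution in the matrix case. In particular, theorem~\ref{thm:generic} makes precise in which sense BKP has no matrix version with a single dependent variable. Up to the change of variables in remark~\ref{rem:e}, a generic matrix solution depends on at most $m^2+1$ functions of \emph{one} variable and its dynamics is that of KdV.

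We have not classified the degenerate matrix solutions. It is natural to ask whether every solution that acts irreducibly on $\C^m$ comes from a Jordan representation. Our classification assumes $B_n(I)=0$ for all odd $n$. It does not cover the weaker reduction $B_3(I)=0$, nor the constrained noncommutative CKP equation, both of which are also considered in \cite{DMH}.

\section*{Appendix A: Proof of lemma~\ref{lem:KdV}}
Let $\mathcal F$ be the free unital Jordan algebra on symbols $\varphi,\varphi',\varphi'',\ldots$, with the obvious derivation $\pa$. With $a(\lambda)=\lambda^{-1}-d$, the Riccati equation in (\ref{KdV}) reads
\begin{equation}
 d=\lambda\,\Big(2v+d'+\tfrac12d^2+\tfrac12\big(\lambda^{-2}-e(\lambda)\big)\Big) \; . \tag{A.1}\label{fix}
\end{equation}
It has a unique power series solution $d(\lambda)=\sum_{k\geq1}d_k\lambda^k$. Here $d_1=2\varphi'$, and $d_k-2\varphi^{(k)}$ is a polynomial in $\varphi',\ldots,\varphi^{(k-1)}$. This shows that the two ways of prescribing initial data are equivalent. Let $E_\lambda:\mathcal F\to\mathcal F[[\lambda]]$ be the homomorphism that commutes with $\pa$ and sends $\varphi$ to $\varphi+d(\lambda)$.

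We write $a=a(\lambda)$, $c=a(\lambda)-a(\mu)$ and $\epsilon=e(\lambda)-e(\mu)$. Then $2c'=2\,c\circ a-c^2-\epsilon$, and consequently
\[
 2\,(c^{-1})'=1+\epsilon\,c^{-2}-2\,c^{-1}\circ a \; .
\]
The last step is an identity in the two elements $a$ and $c$, so it suffices to check it in the associative case, where $(c^{-1})'=-c^{-1}c'c^{-1}$. For $\tilde a=\epsilon\,c^{-1}-a$ we obtain
\[
 2\,\tilde a'=\tilde a^2-a^2+\epsilon-2a'=\tilde a^2-e(\mu)+4\,(v-a')=\tilde a^2-e(\mu)+4\,E_\lambda v \; .
\]
Since $\epsilon\,c^{-1}=(\lambda^{-1}+\mu^{-1})(1+O(\lambda\mu))$, the expression $\mu^{-1}-\tilde a$ is a power series in $\lambda$ and $\mu$. Uniqueness in (\ref{fix}) implies $\tilde a=E_\lambda a(\mu)$. Evaluated on a solution, where $E_\lambda$ becomes the Miwa shift, this is (\ref{super}).

It also follows that
\[
 E_\lambda E_\mu\varphi-\varphi=\lambda^{-1}+\mu^{-1}-\epsilon\,c^{-1} \, ,
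\]
which is symmetric in $\lambda,\mu$ and divisible by $\lambda+\mu$. Hence $E_\lambda E_\mu=E_\mu E_\lambda$ and $E_\lambda E_{-\lambda}=\mathrm{id}$. Therefore $\ln E_\lambda=2\sum_{n\ \mathrm{odd}}\lambda^n\delta_n/n$ with commuting derivations $\delta_n$ of $\mathcal F$, and $\delta_1=\pa$. The prescribed initial values define a homomorphism $\mathcal F\to J$. The image of $\exp(\sum_nt_n\delta_n)\,\varphi$ under it is the required solution.
\hfill$\square$

\section*{Appendix B: Non-degenerate pairs are generic}
For $m=2$ this is clear. Let $m\geq3$ and let $X$ be diagonal with distinct entries $x_1,\ldots,x_m$. Conditions (N1) and (N2) are Zariski open in $Y$, so it suffices to find one $Y$ that satisfies (N2).

Let $Y_{i,i+1}=1$, $Y_{ij}=\delta$ for $i>j$, and $Y_{ij}=0$ otherwise. For $\delta\neq0$, the equations in (N2) imply
\[
 W_{i,i+2}=0 \quad (1\leq i\leq m-2) \, , \qquad W_{i,i+3}=0 \quad (1\leq i\leq m-3) \; .
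\]
At $\delta=0$ the matrix $X+\varepsilon Y$ is bidiagonal. Then $W_{i,i+2}$ is the second divided difference of $g$ at $x_i,x_{i+1},x_{i+2}$, and $W_{i,i+3}$ is the third divided difference of $f$ at $x_i,\ldots,x_{i+3}$. Since $f$ and $g$ have degree less than $m$, the vanishing of all these forces $\deg g\leq1$ and $\deg f\leq2$. The above $2m-5$ linear equations thus have full rank at $\delta=0$, and hence also for small $\delta\neq0$.

\end{document}
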